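\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The derivative of Blaschke products and charges in equilibrium]
{The range of the derivative of Blaschke products and charges in equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kovalev and Yang determined which pairs of numbers occur as the minimum and maximum of $|B'|$ on the unit circle for a Blaschke product $B$ of given degree. We give a short elementary proof of their theorem. When the solutions of $zB(z)=1$ are in electrostatic equilibrium with suitable charges, every boundary value of $|B'|$ is a weighted average of its values at these solutions. This yields all admissible pairs by one construction, without special functions. It also leads to a short derivation of the hypergeometric form of the extremal products.
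\end{abstract}

\maketitle

\section{Introduction}

Let $\mathbb D$ be the open unit disk and $\mathbb T$ its boundary. By a Blaschke product of degree $n\ge 1$ we mean a function
\[
B(z)=\alpha\prod_{k=1}^n\frac{z-a_k}{1-\overline{a_k}z},
\qquad \alpha\in\mathbb T,\quad a_1,\dots,a_n\in\mathbb D.
\]
As $z$ goes around $\mathbb T$ once, $B(z)$ goes around it $n$ times with speed $|B'(z)|$. We are concerned with how much this speed can vary.

\begin{definition}
For a Blaschke product $B$, put
\[
M(B)=\max_{z\in\mathbb T}|B'(z)|,\qquad m(B)=\min_{z\in\mathbb T}|B'(z)|.
\]
\end{definition}

These numbers determine, for instance, whether $B$ is expanding on $\mathbb T$ and whether $B(z)/z^{n-1}$ or $z^{n+1}/B(z)$ is a circle homeomorphism. See the paper of Kovalev and Yang~\cite{KY} for this background. Their main theorem is the following.

\begin{theorem}[Kovalev and Yang]\label{thm:main}
(i) If $B$ is a Blaschke product of degree $n$, then $m=m(B)$ and $M=M(B)$ obey
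\begin{equation}\label{trivial}
0<m\le n\le M
\end{equation}
and
\begin{equation}\label{main}
\frac{n}{M-n+1}\le m\le n-1+\frac nM .
\end{equation}

(ii) Whenever $n\in\mathbb N$ and real numbers $m,M$ obey \eqref{trivial} and \eqref{main}, some Blaschke product $B$ of degree $n$ has $m(B)=m$ and $M(B)=M$.
\end{theorem}

The difficulty lies in part (ii), and we know of no earlier proof of it other than the one in~\cite{KY}. That proof first treats the cases of equality in \eqref{main}, by locating the zeros of certain hypergeometric polynomials and establishing a quadratic identity for contiguous hypergeometric functions. The other cases are reached by deforming one extremal product into another while keeping $M(B)$ fixed. We need none of these steps. Instead we prove a more general statement directly.

\begin{theorem}\label{thm:list}
Let $n\in\mathbb N$, and let $d_0,\dots,d_n$ be positive numbers with $\sum_{j=0}^n 1/(1+d_j)=1$. Then there is a Blaschke product $B$ of degree $n$ such that $|B'|$ takes the values $d_0,\dots,d_n$ at the $n+1$ solutions of $zB(z)=1$, and
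\[
m(B)=\min_j d_j,\qquad M(B)=\max_j d_j .
\]
\end{theorem}

It is well known that the values $d_j$ can be prescribed at any $n+1$ distinct points of $\mathbb T$. Kovalev and Yang considered using this fact \cite[\S2]{KY} and set it aside, because it gives no control of $|B'|$ between the points. Our observation is that a good choice of points supplies this control. It suffices to put charges $1/(1+d_j)$ on the circle and let them minimize their logarithmic energy.

The same equilibrium condition explains the second theorem of~\cite{KY}, which describes the cases of equality.

\begin{definition}
A Blaschke product is \emph{extremal} if one of the inequalities in \eqref{main} is an equality.
\end{definition}

Put $\nu=M(B)-n$ if the left inequality is an equality, and $\nu=m(B)-n$ if the right one is. In both cases $\nu>-1$ and
\begin{equation}\label{nu}
\{m(B),M(B)\}=\Big\{n+\nu,\ \frac{n}{\nu+1}\Big\}.
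\end{equation}
For $\nu>-1$, $\nu\ne0$, consider the hypergeometric polynomial
\begin{equation}\label{p}
p(z)=F(-n,\nu+2;-n-\nu+1;z)=\sum_{k=0}^n\frac{(-n)_k(\nu+2)_k}{(-n-\nu+1)_k}\frac{z^k}{k!}
\end{equation}
and its reciprocal $q(z)=z^np(1/z)$. Here $(a)_0=1$ and $(a)_k=a(a+1)\cdots(a+k-1)$.

\begin{theorem}[Kovalev and Yang]\label{thm:unique}
Let $n\in\mathbb N$ and $\nu>-1$. If $\nu=0$, the Blaschke products of degree $n$ satisfying \eqref{nu} are the monomials $\alpha z^n$, $\alpha\in\mathbb T$. If $\nu\ne0$, then all zeros of $p$ lie in $\mathbb D$, and the Blaschke products of degree $n$ satisfying \eqref{nu} are exactly
\[
B(z)=\alpha\,\frac{p(\beta z)}{q(\beta z)},\qquad \alpha,\beta\in\mathbb T.
\]
\end{theorem}

Our tools are classical. The link between charges in equilibrium and differential equations is due to Stieltjes \cite[\S6.7]{Szego}, and the use of equilibrium nodes to obtain positivity in interpolation goes back to Fej\'er~\cite{Fejer}. Charges on the circle were studied in \cite{ForresterRogers,Grinshpan,JohnsonSimanek}, and in connection with hypergeometric polynomials in~\cite{BorregoRafaeli}. The closest work on Blaschke products that we know is by Semmler and Wegert~\cite{SemmlerWegert}, who construct products with given critical points by minimizing an energy, and who also express equilibrium as a sum-of-squares identity; see also~\cite{Gaal}. There the charges are equal and move in an external field created by the critical points. Here they are unequal and there is no external field. The contribution of this note is the averaging formula of Lemma~\ref{lem:average} and its application to the range of $|B'|$.

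Section~\ref{sec:prelim} reviews a partial fraction expansion and part (i) of Theorem~\ref{thm:main}. The averaging formula is derived in Section~\ref{sec:equilibrium}, and Section~\ref{sec:existence} deduces Theorem~\ref{thm:list} and part (ii) from it. Theorem~\ref{thm:unique}, which plays no role in these arguments, is proved in Section~\ref{sec:unique}.

\section{Preliminaries}\label{sec:prelim}

Let $B$ be a Blaschke product of degree $n$. Logarithmic differentiation gives
\begin{equation}\label{poisson}
\frac{zB'(z)}{B(z)}=\sum_{k=1}^n\frac{1-|a_k|^2}{|z-a_k|^2},\qquad z\in\mathbb T.
\end{equation}
The right side is positive, so it equals $|B'(z)|$. Its mean over $\mathbb T$ is $n$. Put $W(z)=zB(z)$ and write $W(e^{2it})=e^{2i\varphi(t)}$ with $\varphi$ real and smooth. Then
\begin{equation}\label{phi}
\varphi'(t)=\frac{zW'(z)}{W(z)}=1+|B'(z)|,\qquad z=e^{2it}.
\end{equation}
Hence the equation $W(z)=1$ has $n+1$ simple solutions $z_0,\dots,z_n$ on $\mathbb T$, and it has no others since $\deg W=n+1$. We call these points the \emph{nodes} of $B$, and we call
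\[
w_j=\frac1{1+|B'(z_j)|},\qquad j=0,\dots,n,
\]
the \emph{weights} of $B$.

The next lemma is standard. It describes the Clark measure~\cite{Clark} of $W$; for part (b) see \cite[Theorem 9]{GorkinRhoades} and the attribution to Gau and Wu in \cite[\S2]{KY}. We give the proof for completeness.

\begin{lemma}\label{lem:clark}
(a) The nodes and weights of $B$ satisfy $\sum_jw_j=1$ and
\begin{equation}\label{clark}
\frac{1+zB(z)}{1-zB(z)}=\sum_{j=0}^nw_j\,\frac{z_j+z}{z_j-z}.
\end{equation}

(b) Any distinct points $z_0,\dots,z_n\in\mathbb T$ and positive numbers $w_0,\dots,w_n$ with sum $1$ are the nodes and weights of a Blaschke product of degree $n$.
\end{lemma}

\begin{proof}
(a) The rational function $1/(1-W)$ vanishes at infinity. Its poles are the nodes, and by \eqref{phi} its residue at $z_j$ is $-1/W'(z_j)=-w_jz_j$. Thus
\begin{equation}\label{fractions}
\frac1{1-W(z)}=\sum_{j=0}^n\frac{w_jz_j}{z_j-z}.
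\end{equation}
Setting $z=0$ gives $\sum_jw_j=1$. Doubling \eqref{fractions} and subtracting $1$ gives \eqref{clark}.

(b) The right side of \eqref{clark} is a rational function $H$ of degree $n+1$ with $H(0)=1$. Its real part is positive in $\mathbb D$ and zero on $\mathbb T$ away from the poles. So $(H-1)/(H+1)$ is a rational function of degree $n+1$ that maps $\mathbb D$ into $\mathbb D$, $\mathbb T$ into $\mathbb T$, and $0$ to $0$. It therefore equals $zB(z)$ for a Blaschke product $B$ of degree $n$. This product satisfies \eqref{clark}, and comparing poles and residues with part (a) identifies its nodes and weights.
\end{proof}

When \eqref{trivial} holds, the two inequalities in \eqref{main} can be rewritten as $n(m+1)\le m(M+1)$ and $M(m+1)\le n(M+1)$. Dividing by $(m+1)(M+1)$, we see that \eqref{main} is equivalent to
\begin{equation}\label{symmetric}
\frac1{m+1}+\frac n{M+1}\le 1\le \frac1{M+1}+\frac n{m+1}.
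\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main} (i)]
This is the argument of~\cite{KY}. Since $|B'|$ is positive on $\mathbb T$ and has mean $n$, \eqref{trivial} holds. Multiplying $B$ by a unimodular constant does not change $|B'|$, and can make any given point of $\mathbb T$ a node. The weights lie between $1/(M+1)$ and $1/(m+1)$ and have sum $1$. Making a minimum point of $|B'|$ a node gives the left inequality in \eqref{symmetric}, and making a maximum point a node gives the right one.
\end{proof}

\section{Charges in equilibrium}\label{sec:equilibrium}

\begin{definition}
Let $z_j=e^{2it_j}$, $j=0,\dots,n$, be distinct points of $\mathbb T$ carrying positive weights $w_j$. They are \emph{in equilibrium} if all of the numbers
\[
E_j=\sum_{k\ne j}w_k\cot(t_j-t_k)
\]
are zero.
\end{definition}

\begin{lemma}\label{lem:exists}
For any positive weights $w_0,\dots,w_n$ there are points $z_0,\dots,z_n$ in equilibrium.
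\end{lemma}

\begin{proof}
The function $V=\prod_{j<k}|\sin(t_j-t_k)|^{w_jw_k}$ is continuous and $\pi$-periodic in each variable, so it attains its maximum. The maximum is positive, so the corresponding points $z_j$ are distinct. At the maximum, $0=\partial(\log V)/\partial t_j=w_jE_j$ for every $j$.
\end{proof}

Now let $z_j=e^{2it_j}$ and $w_j$ be the nodes and weights of a Blaschke product $B$. Since $(1+e^{2iu})/(1-e^{2iu})=i\cot u$, formula \eqref{clark} at $z=e^{2it}$ reads
\begin{equation}\label{cot}
\cot\varphi(t)=\sum_{j=0}^nw_j\cot(t-t_j).
\end{equation}
The key step is to compare the derivative of this identity with its square.

\begin{lemma}\label{lem:average}
Suppose that the nodes of $B$, with their weights, are in equilibrium. Then at every point $z\in\mathbb T$ other than a node,
\begin{equation}\label{average}
|B'(z)|=\frac{\sum_j\lambda_j(z)\,|B'(z_j)|}{\sum_j\lambda_j(z)},
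\qquad\text{where }\ \lambda_j(z)=\frac{w_j^2}{|z-z_j|^2}.
\end{equation}
\end{lemma}

\begin{proof}
Write $z=e^{2it}$ and $c_j=\cot(t-t_j)$. Differentiating \eqref{cot} gives
\begin{equation}\label{derivative}
(1+\cot^2\varphi)\,\varphi'=\sum_jw_j(1+c_j^2).
\end{equation}
The subtraction formula for the cotangent says that
\[
1+c_jc_k=(c_j-c_k)\cot(t_j-t_k),\qquad j\ne k.
\]
Squaring \eqref{cot} and using $\sum_jw_j=1$, we therefore get
\begin{equation}\label{square}
\begin{split}
1+\cot^2\varphi&=\sum_{j,k}w_jw_k(1+c_jc_k)\\
&=\sum_jw_j^2(1+c_j^2)+\sum_{j\ne k}w_jw_k(c_j-c_k)\cot(t_j-t_k)\\
&=\sum_jw_j^2(1+c_j^2)+2\sum_jw_jc_jE_j .
\end{split}
\end{equation}
The last sum vanishes by hypothesis. Divide \eqref{derivative} by \eqref{square} and note that $1+c_j^2=4/|z-z_j|^2$. The result is
\[
\varphi'(t)=\frac{\sum_j\lambda_j(z)/w_j}{\sum_j\lambda_j(z)}.
\]
This is \eqref{average}, because $\varphi'(t)=1+|B'(z)|$ and $1/w_j=1+|B'(z_j)|$.
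\end{proof}

\section{Prescribing the range of the derivative}\label{sec:existence}

\begin{proof}[Proof of Theorem~\ref{thm:list}]
Put $w_j=1/(1+d_j)$ and choose points $z_0,\dots,z_n$ in equilibrium by Lemma~\ref{lem:exists}. Lemma~\ref{lem:clark} (b) provides a Blaschke product $B$ of degree $n$ with these nodes and weights, so that $|B'(z_j)|=d_j$. By Lemma~\ref{lem:average}, every other value of $|B'|$ on $\mathbb T$ is a convex combination of $d_0,\dots,d_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (ii)]
By \eqref{symmetric}, the continuous function
\[
d\mapsto\frac1{m+1}+\frac1{M+1}+\frac{n-1}{d+1}
\]
is at least $1$ at $d=m$ and at most $1$ at $d=M$. Choose $d\in[m,M]$ where it equals $1$, and apply Theorem~\ref{thm:list} to the list consisting of $m$, $M$, and $n-1$ copies of $d$.
\end{proof}

Theorem~\ref{thm:main} is now proved. The construction can also produce explicit examples for which both inequalities in \eqref{main} are strict.

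\begin{example}
Take $n=3$, $m=2$, $M=5$, so that $d=3$. Place the weight $1/3$ at $1$, the weight $1/6$ at $-1$, and weights $1/4$ at $e^{\pm2i\tau}$. By symmetry, equilibrium reduces to the equation $\frac13\cot\tau-\frac16\tan\tau+\frac14\cot2\tau=0$, which gives $\cos2\tau=-2/9$. Solving \eqref{clark} for $B$, we obtain
\[
B(z)=\frac{54z^3+27z^2+4z+3}{3z^3+4z^2+27z+54},\qquad m(B)=2,\quad M(B)=5.
\]
\end{example}

\section{The extremal products}\label{sec:unique}

The nodes of an extremal product, once it is normalized, are automatically in equilibrium. The method of Stieltjes then determines them.

\begin{lemma}\label{lem:forced}
Let $B$ be a Blaschke product of degree $n$ that satisfies \eqref{nu} with $\nu>-1$. Suppose that $B(1)=1$ and $|B'(1)|=n/(\nu+1)$, and label the nodes so that $z_0=1$. Then the nodes are in equilibrium, and
\[
w_0=(\nu+1)w,\qquad w_1=\dots=w_n=w,\qquad\text{where }\ w=\frac1{n+\nu+1}.
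\]
\end{lemma}

\begin{proof}
The value of $w_0$ follows from its definition. Hence $w_1+\dots+w_n=nw$. Since $n+\nu$ is either $m(B)$ or $M(B)$, these $n$ weights are either all at most $w$ or all at least $w$. So they all equal $w$.

Thus $|B'|$ attains one of its extreme values on $\mathbb T$ at each node, and $\varphi''(t_j)=0$ by \eqref{phi}. It follows that $\varphi(t_j+s)=\varphi(t_j)+s/w_j+O(s^3)$, where $\varphi(t_j)\in\pi\mathbb Z$. At $t=t_j+s$ the left side of \eqref{cot} is therefore $w_j/s+O(s)$, while the right side is $w_j/s+E_j+O(s)$. Hence $E_j=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
If $\nu=0$, then \eqref{nu} means that $zB'/B\equiv n$, that is, $B(z)=\alpha z^n$. Let $\nu\ne0$, and let $B$ satisfy \eqref{nu}. Replacing $B(z)$ by $\alpha B(\beta z)$ with $\alpha,\beta\in\mathbb T$ preserves $m(B)$ and $M(B)$, so we may assume that $B$ is normalized as in Lemma~\ref{lem:forced}. Put
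\[
h(z)=\prod_{k=1}^n(z-z_k)=\sum_{k=0}^nh_kz^k,\qquad h_{n+1}=0.
\]
We have $-i\cot(t_j-t_k)=(z_j+z_k)/(z_j-z_k)=2z_j/(z_j-z_k)-1$. Also, $h''(z_j)/h'(z_j)$ is the sum of $2/(z_j-z_k)$ over $1\le k\le n$, $k\ne j$. So for $1\le j\le n$ the equation $E_j=0$ becomes
\[
(\nu+1)\frac{z_j+1}{z_j-1}+\frac{z_jh''(z_j)}{h'(z_j)}-(n-1)=0.
\]
Consequently,
\[
z(z-1)h''+\big[(\nu+2-n)z+n+\nu\big]h'=n(\nu+1)h,
\]
because both sides are polynomials of degree $n$ with the same leading coefficient that vanish at $z_1,\dots,z_n$. Comparing the coefficients of $z^k$, we find
\begin{equation}\label{recursion}
(k+1)h_{k+1}=\frac{(n-k)(k+\nu+1)}{n+\nu-k}\,h_k,\qquad 0\le k\le n.
\end{equation}
The denominators are nonzero since $\nu>-1$ and $\nu\ne0$.

Next, subtract $1=\sum_jw_j$ from \eqref{fractions} and divide by $z$ to get
\begin{equation}\label{numerator}
\frac{B(z)}{1-zB(z)}=\sum_{j=0}^n\frac{w_j}{z_j-z}=\frac{w\,P(z)}{(1-z)h(z)},
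\end{equation}
where $P=(\nu+1)h-(1-z)h'$. By \eqref{recursion}, the coefficients of $P$ are
\[
P_k=(k+\nu+1)h_k-(k+1)h_{k+1}=\frac{\nu(k+\nu+1)}{n+\nu-k}\,h_k,\qquad 0\le k\le n.
\]
They are nonzero, since $h_0\ne0$, and another use of \eqref{recursion} gives
\[
\frac{P_{k+1}}{P_k}=\frac{(k-n)(k+\nu+2)}{(k-n-\nu+1)(k+1)},\qquad 0\le k<n.
\]
This is the ratio of consecutive coefficients in \eqref{p}, so $P=P_0\,p$.

Neither denominator in \eqref{numerator} vanishes in $\mathbb D$. Thus $B$ and $p$ have the same zeros in $\mathbb D$, with the same multiplicities. Since $B$ has $n$ zeros there, these are all the zeros of $p$. As $p$ has real coefficients, $p/q$ is a Blaschke product with the same zeros as $B$, and so $B$ is a unimodular multiple of $p/q$. Undoing the normalization gives the stated form.

Finally, Theorem~\ref{thm:list} with $d_0=n/(\nu+1)$ and $d_1=\dots=d_n=n+\nu$ shows that some product satisfies \eqref{nu}. By the argument above, the zeros of $p$ do lie in $\mathbb D$, and $p/q$ satisfies \eqref{nu}. Hence so does every product $\alpha p(\beta z)/q(\beta z)$.
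\end{proof}

\end{document}
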